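\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title[Continuous Levi-flat Hypersurfaces]{On the Nonexistence of Continuous Levi-flat Hypersurfaces in $\CP^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq 3$. We prove that $\CP^n$ contains no compact topological real hypersurface of volume zero that is foliated by complex hypersurfaces. Neither the hypersurface nor the foliation is assumed to be more than continuous. It follows that a compact hypersurface in $\CP^n$ which is locally the graph of a continuous function cannot have pseudoconvex complement. This extends the theorems of Lins Neto, Siu, and Cao and Shaw, which treat real analytic, smooth, and Lipschitz hypersurfaces, respectively.
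\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A real hypersurface in a complex manifold is called Levi-flat if it is foliated by complex hypersurfaces. The question of whether $\CP^n$ contains a compact Levi-flat hypersurface comes from the search for minimal sets of holomorphic foliations. For $n\geq 3$, Lins Neto \cite{Lin99} ruled out real analytic examples and Siu \cite{Siu00} ruled out smooth ones. Cao, Shaw, and Wang \cite{CSW04} lowered the regularity needed, and Cao and Shaw \cite{CaSh07} reached Lipschitz Levi-flat hypersurfaces. To our knowledge, this is the weakest hypothesis under which the theorem has been proved. Ohsawa \cite{Ohs07}, Brunella \cite{Bru08}, and Brinkschulte \cite{Bri19} have obtained versions for other ambient manifolds, all for hypersurfaces that are at least twice differentiable.

The notion itself requires no differentiability:
\begin{defn}
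\label{defn:levi_flat}
  A nonempty compact set $M\subset\CP^n$, $n\geq 2$, is a continuous Levi-flat hypersurface if near each of its points there are holomorphic coordinates $(z,w)\in\C^{n-1}\times\C$, a ball $B\subset\C^{n-1}$, and a homeomorphism
  \[
    \Phi(z,t)=(z,f_t(z))
  \]
  from $B\times(-1,1)$ onto an open neighborhood of that point in $M$, with each $f_t$ holomorphic. We call $\Phi$ a chart, and we call the graph of $f_t$ a plaque.
\end{defn}
In other manifolds, hypersurfaces of this kind need not be Lipschitz. For instance, the limit curve of a quasi-Fuchsian surface group sweeps out such a hypersurface in a flat $\CP^1$-bundle over a compact Riemann surface. It has volume zero, but it is not rectifiable unless the limit curve is a circle.

We will prove that the nonexistence theorem holds at this level of regularity:
\begin{thm}
\label{thm:main}
  Let $n\geq 3$.
  \begin{enumerate}
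    \item There is no continuous Levi-flat hypersurface of volume zero in $\CP^n$.
    \item If a nonempty compact set $M\subset\CP^n$ is locally the graph of a continuous real-valued function in holomorphic coordinates, then $\CP^n\setminus M$ is not locally pseudoconvex.
  \end{enumerate}
\end{thm}
The two statements are Corollaries \ref{cor:volume_zero} and \ref{cor:graphs}. Continuous graphs always have volume zero. Our method does not reach topological hypersurfaces of positive volume, and it says nothing about $n=2$.

The outline of the argument is Siu's. The normal bundle of the foliation is positive along the leaves. Its square is topologically trivial, so it is described by a $(0,1)$-form $\alpha$ that is $\dbar$-closed along the leaves. A continuous solution of $\dbar u=\alpha$ along the leaves would contradict the maximum principle. As in \cite{Siu00,CSW04,CaSh07}, we study this equation by working on the complement of $M$. Two obstacles arise when $M$ is only continuous.

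The first is that there is no defining function from which to build $\alpha$. Here we use an idea from Harrington's comparison of the Diederich-Forn{\ae}ss indices \cite[Section 3]{Har19}. He regularizes a rough plurisubharmonic function at scale $r$ on the shell where the boundary distance is comparable to $r$, and then patches consecutive shells. Since the estimates are uniform over the shells, the patched function has a derivative bound up to the boundary, however rough the boundary may be. In Section \ref{sec:tangent} we apply this scheme to the tangent field of the leaves. Convolution is replaced by affine interpolation between two leaves at distance $r$, and the regularized maximum is replaced by a partition of unity adapted to the leaves. We obtain an extension of the tangent field whose $\dbar$ is bounded and, up to a small error, conormal to the leaves. This construction is related to Dyn'kin's pseudoanalytic extension \cite{Dyn93}, and it serves as an elementary substitute for the extension theorems for holomorphic motions in \cite{SuTh86,BeRo86}.

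The second obstacle is that we have no regularity theory for $\dbar$ on the complement. Pseudoconvex domains in $\CP^n$ have bounded plurisubharmonic exhaustion functions when the boundary is $C^2$ \cite{OhSi98} or Lipschitz \cite{Har17}. In $\C^n$, such functions are now known to exist for every bounded pseudoconvex domain with continuous boundary \cite{WaYa26,Harz26}, but we have no comparable tool in $\CP^n$. We avoid the issue by solving the equation only approximately, and only on a plane section of $M$. By duality, this reduces to extending integrable holomorphic $2$-forms from a plane to $\CP^3\setminus M$. We do so in Section \ref{sec:residues} with the $L^1$ form of the Ohsawa-Takegoshi theorem due to Berndtsson and P\u{a}un \cite{BePa10}. This is the step that needs a third dimension.

\section{Notation and Preliminary Estimates}

Let $\omega$ be the Fubini-Study form, given by $i\ddbar\log(1+|\zeta|^2)$ in affine coordinates. Norms and volumes on $\CP^n$ refer to $\omega$. Through Section \ref{sec:normal}, $M\subset\CP^n$ is a continuous Levi-flat hypersurface with $n\geq 2$, $\Omega=\CP^n\setminus M$, and $\delta$ is the distance to $M$. We set
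\[
  \lambda(r)=r\log(2+1/r),\qquad\lambda(0)=0.
\]
This function is increasing, and $\lambda(Kr)\leq K\lambda(r)$ for $K\geq 1$. We write $B_R=\{z\in\C^{n-1}:|z|<R\}$ and $Df=(\partial f/\partial z_1,\ldots,\partial f/\partial z_{n-1})$.

We begin by checking that the plaques do not depend on the chart.
\begin{lem}
\label{lem:discs}
  A holomorphic disc contained in the image of a chart lies in a single plaque.
\end{lem}

\begin{proof}
  The parameter $t$ is a continuous real function on the disc. Its level set $\{t=c\}$ is the zero set of the holomorphic function $w-f_c(z)$, so it is either discrete or the whole disc. If $t$ were not constant, an intermediate level set would be discrete and would disconnect the disc, which is impossible.
\end{proof}

Thus, near a point common to two charts, each of the two parameters is a continuous and strictly monotone function of the other.

By restricting and rescaling, we can find for each $p\in M$ a chart with $\Phi(0,0)=p$ such that $f_t(z)$ is defined, continuous, and injective in $t$ for $z\in B_3$ and $t\in[-1,1]$, and $|f_t(z)|\leq\frac18$. We call such a chart normalized. Constants denoted by $C$ may depend on the charts in use. The slope of the plaques is the map $s$ defined by
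\[
  s(\Phi(z,t))=Df_t(z).
\]

The next lemma contains the standard estimates for a holomorphic motion, in the form that we need.
\begin{lem}
\label{lem:motion}
  In a normalized chart, let $t\neq t'$, $\Delta=f_{t'}-f_t$, and $z,z'\in B_2$. The following hold with constants independent of $t$, $t'$, $z$, and $z'$.
  \begin{enumerate}
    \item We have $|D\Delta(z)|\leq C\lambda(|\Delta(z)|)$ and
    \[
      |\log\Delta(z)-\log\Delta(z')|\leq C|z-z'|\log(1/|\Delta(z')|).
    \]
    \item There is $\eps_0>0$ with the following property. Suppose $0<r\leq\frac14$ and $|z-z'|\leq\eps_0/\log(1/r)$. If $|\Delta(z')|\leq r$ then $|\Delta(z)|\leq 2r$, and if $|\Delta(z')|\geq r$ then $|\Delta(z)|\geq r/2$.
    \item Define a holomorphic map on $B_3\times\C$ by
    \[
      P_{t,t'}(z,w)=Df_t(z)+(w-f_t(z))\frac{D\Delta(z)}{\Delta(z)}.
    \]
    It equals $s$ on the plaques $t$ and $t'$. If $|f_{t''}(z)-f_t(z)|\leq K|\Delta(z)|$, then
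    \[
      |P_{t,t'}(z,f_{t''}(z))-Df_{t''}(z)|\leq C_K|\Delta(z)|.
    \]
  \end{enumerate}
\end{lem}

\begin{proof}
  Distinct plaques are disjoint, so $h=-\log|\Delta|\geq\log 4$ is pluriharmonic on $B_3$. Harnack's inequality gives $|D\log\Delta(z)|\leq Ch(z')$ for all $z,z'\in B_2$, and $(1)$ follows.

  For $(2)$, let $\ell=\log(1/r)>1$ and choose $\eps_0$ with $C\eps_0\leq\log 2$. By $(1)$, $|h(z)-h(z')|\leq h(z')(\log 2)/\ell$. Hence $h(z')\geq\ell$ implies $h(z)\geq\ell-\log 2$, and $h(z')\leq\ell$ implies $h(z)\leq\ell+\log 2$.

  For $(3)$, let $R=(f_{t''}-f_t)/\Delta$. Differentiating $f_{t''}=f_t+R\Delta$ gives
  \[
    Df_{t''}(z)-P_{t,t'}(z,f_{t''}(z))=\Delta(z)DR(z).
  \]
  If $t''\in\{t,t'\}$, then $R$ is constant. Otherwise $R$ omits the values $0$ and $1$ on $B_3$, and $|R(z)|\leq K$. Schottky's theorem and the Cauchy estimates, applied on discs of radius one centered at $z$, give $|DR(z)|\leq C_K$.
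\end{proof}

The first and second derivatives of $f_t$ are uniformly bounded on $B_2$. Moving first along a plaque and then in the $w$ direction, we obtain from Lemma \ref{lem:motion} $(1)$ that
\begin{equation}
\label{eq:log_lipschitz}
  |s(x)-s(x')|\leq C\lambda(|x-x'|)\quad\text{for }x,x'\in\Phi(B_2\times[-1,1]).
\end{equation}
For $y=(z,w)\in B_1\times\C$, let
\[
  \delta_\Phi(y)=\min_{|t|\leq 1}|w-f_t(z)|.
\]
The $f_t$ are uniformly Lipschitz, so $\delta_\Phi$ is comparable to $\delta$ near $p$.

\begin{lem}
\label{lem:stein}
  The open set $\Omega$ is Stein, and $M$ meets every hyperplane.
\end{lem}

\begin{proof}
  Near $p$, the function $-\log\delta_\Phi$ is continuous on $\Omega$, is a supremum of pluriharmonic functions, and tends to infinity at $M$. Hence $\Omega$ is locally pseudoconvex. By Takeuchi's theorem \cite{Tak64}, every locally pseudoconvex proper open subset of $\CP^n$ is Stein. If $M$ missed a hyperplane, it would be a compact subset of $\C^n$, and the strictly plurisubharmonic function $|\zeta|^2$ would have a local maximum on a plaque.
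\end{proof}

\section{The Tangent Field of the Leaves}
\label{sec:tangent}

Fix a normalized chart. For each $y=(z,w)\in B_1\times\C$, choose a point $x(y)=\Phi(z,t)$ at which the minimum defining $\delta_\Phi(y)$ is attained, and set
\[
  \theta(y)=dw-s(x(y))\cdot dz.
\]
On $M$, this covector is conormal to the plaques.

\begin{defn}
  A $(0,1)$-form $e$ defined on $\Omega$ near $p$ is almost conormal if, pointwise,
  \[
    e=O(1)\,\bar\theta+O(\lambda(\delta)).
  \]
\end{defn}
This condition is independent of the chart, on compact subsets of an overlap. Indeed, the two points $x(y)$ coming from two charts are within $C\delta(y)$ of $y$. By Lemma \ref{lem:discs} and \eqref{eq:log_lipschitz}, each of the two covectors $\theta(y)$ is therefore a bounded multiple of the other, up to an error $O(\lambda(\delta))$. Since $\bar\theta\wedge\bar\theta=0$, any two almost conormal forms satisfy
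\begin{equation}
\label{eq:wedge}
  |e_1\wedge e_2|\leq C\lambda(\delta).
\end{equation}

We first regularize $s$ at a single scale.
\begin{lem}
\label{lem:one_scale}
  There is $r_0>0$ such that for each $0<r\leq r_0$ we can find finitely many smooth functions $\phi_\nu\geq 0$ and holomorphic maps $P_\nu$ on $B_1\times\C$ with the following properties. The constants are independent of $r$.
  \begin{enumerate}
    \item The sum $\kappa=\sum_\nu\phi_\nu$ is at most $1$, and it equals $1$ where $\delta_\Phi\leq r$. Each $\supp\phi_\nu$ lies in $\{\delta_\Phi<4r\}$, and each point lies in at most $C$ of these supports.
    \item $\dbar\phi_\nu=O(1/r)\,\bar\theta+O(\log(1/r))$.
    \item $|P_\nu(y)-s(x(y))|\leq C\lambda(r)$ for $y\in\supp\phi_\nu$.
    \item If $\nu$ belongs to the scale $r$ and $\mu$ belongs to the scale $r$ or $r/4$, then $|P_\nu-P_\mu|\leq Cr$ on $\supp\phi_\nu\cap\supp\phi_\mu$.
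  \end{enumerate}
\end{lem}

\begin{proof}
  Choose $r_0\leq\frac14$ so that $\eps_0/\log(1/r_0)\leq\frac12$ and $|f_1-f_{-1}|\geq 2r_0$ on $B_2$. Let $\ell=\log(1/r)$. Take a smooth partition of unity $\{\psi_a\}$ on $B_1$ with bounded overlap, such that $|d\psi_a|\leq C\ell$ and $\psi_a$ is supported in the ball of radius $\eps_0/\ell$ about a point $z_a\in B_{3/2}$.

  For each $a$, choose a maximal set of parameters $t_{ab}$ for which the points $f_{t_{ab}}(z_a)$ are at mutual distance at least $r$. By the intermediate value theorem, there are parameters $t'_{ab}$ with $|f_{t'_{ab}}(z_a)-f_{t_{ab}}(z_a)|=r$. Lemma \ref{lem:motion} $(2)$ shows that for $z\in\supp\psi_a$, the points $f_{t_{ab}}(z)$ are at mutual distance at least $r/2$, every $f_t(z)$ is within $2r$ of one of them, and
  \begin{equation}
  \label{eq:two_leaves}
    r/2\leq|f_{t'_{ab}}(z)-f_{t_{ab}}(z)|\leq 2r.
  \end{equation}

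  Fix a smooth function $\eta:\C\to[0,1]$ with compact support in $\{|\zeta|<4\}$ that equals $1$ on $\{|\zeta|\leq 3\}$. Fix also a smooth function $m$ on $[0,\infty)$ with $m(x)\geq\max\{x,\frac12\}$ and $m(x)=x$ for $x\geq 1$. For $\nu=(a,b)$, set
  \[
    \eta_{ab}=\eta\left(\frac{w-f_{t_{ab}}(z)}{r}\right),\qquad
    \phi_\nu=\frac{\psi_a\,\eta_{ab}}{m\left(\sum_{c}\eta_{ac}\right)},\qquad
    P_\nu=P_{t_{ab},t'_{ab}}.
  \]
  Over $\supp\psi_a$, the supports of the $\eta_{ab}$ have bounded overlap, and $\sum_b\eta_{ab}\geq 1$ where $\delta_\Phi\leq r$. This proves $(1)$.

  The form $\dbar\eta_{ab}$ is an $O(1/r)$ multiple of the conjugate of $dw-Df_{t_{ab}}(z)\cdot dz$. On the support of $\eta_{ab}$ we have $|Df_{t_{ab}}(z)-s(x(y))|\leq C\lambda(r)$ by \eqref{eq:log_lipschitz}. Since $\lambda(r)/r$ is comparable to $\ell$, we obtain $(2)$. By \eqref{eq:two_leaves} and Lemma \ref{lem:motion} $(1)$, we also have $|P_\nu-Df_{t_{ab}}|\leq Cr\ell$ on $\supp\phi_\nu$, which gives $(3)$.

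  For $(4)$, let $(z,w)$ lie in both supports. Let $(z,w_1)$ and $(z,w_2)$ be the points over $z$ of the two plaques used to define $P_\mu$. Then $|w_1-w_2|\geq r/8$ and $|w_i-w|\leq 6r$. At these two points $P_\mu=s$, while $|P_\nu-s|\leq Cr$ by \eqref{eq:two_leaves} and Lemma \ref{lem:motion} $(3)$ with $K=20$. The map $P_\nu(z,\cdot)-P_\mu(z,\cdot)$ is complex affine, so it is $O(r)$ at $w$ as well.
\end{proof}

The error in $(4)$ has no logarithm, unlike the error in $(3)$. This is what keeps $\dbar$ bounded when we patch the shells.
\begin{prop}
\label{prop:extension}
  There exist a neighborhood $U$ of $p$, a continuous map $\tilde s:U\to\C^{n-1}$, smooth maps $s^N:U\to\C^{n-1}$, and smooth functions $\chi^N:U\to[0,1]$, for $N\geq 1$, with the following properties. The constants are independent of $N$.
  \begin{enumerate}
    \item $|\tilde s(y)-s(x)|\leq C\lambda(|y-x|)$ for $y\in U$ and $x\in U\cap M$. On $U\cap\Omega$, the map $\tilde s$ is smooth and the components of $\dbar\tilde s$ are almost conormal.
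    \item $s^N\to\tilde s$ uniformly, $|\dbar s^N|\leq C$ on $U$, and $s^N=\tilde s$ where $\delta\geq C4^{-N}$.
    \item $\chi^N=1$ near $U\cap M$, $\chi^N=0$ where $\delta\geq C4^{-N}$, and $\lambda(\delta)\dbar\chi^N$ is almost conormal.
  \end{enumerate}
\end{prop}

\begin{proof}
  Take $U\subset\{\delta_\Phi<r_0\}$ so small that $U\cap M\subset\Phi(B_1\times(-1,1))$ and $\delta_\Phi$ is comparable to $\delta$ on $U$. Let $r_k=4^{-k}r_0$, and let $\phi^k_\nu$, $P^k_\nu$, and $\kappa^k$ be given by Lemma \ref{lem:one_scale} at the scale $r_k$. Define
  \[
    Q^k=\sum_\nu\phi^k_\nu P^k_\nu,\qquad s^0=Q^0,\qquad s^k=(1-\kappa^k)s^{k-1}+Q^k.
  \]
  Then $s^k=Q^k$ where $\delta_\Phi\leq r_k$, and $s^k=s^{k-1}$ near $\{\delta_\Phi\geq r_{k-1}\}$. On $\{\delta_\Phi<r_{k-1}\}$ we therefore have
  \[
    s^k=\sum_\nu(1-\kappa^k)\phi^{k-1}_\nu P^{k-1}_\nu+\sum_\nu\phi^k_\nu P^k_\nu.
  \]
  Write this as $\sum_\mu a_\mu P_\mu$. The weights $a_\mu$ are nonnegative, their sum is $1$, and they satisfy the estimate in Lemma \ref{lem:one_scale} $(2)$ with $r=r_k$. At a given point, let $P_*$ be one of the $P_\mu$ with nonzero weight. The $P_\mu$ are holomorphic, so $\dbar s^k=\sum_\mu(P_\mu-P_*)\dbar a_\mu$ at that point. Parts $(3)$ and $(4)$ of Lemma \ref{lem:one_scale} now give
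  \begin{equation}
  \label{eq:shell}
    \dbar s^k=O(1)\,\bar\theta+O(\lambda(r_k)),\qquad |s^k(y)-s(x(y))|\leq C\lambda(r_k)
  \end{equation}
  on $\{\delta_\Phi<r_{k-1}\}$.

  Near the shell $\{r_k\leq\delta_\Phi<r_{k-1}\}$ we have $s^N=s^k$ for all $N\geq k$. Define $\tilde s$ to be this common value off $M$, and let $\tilde s=s$ on $M$. Then $(1)$ and $(2)$ follow from \eqref{eq:shell} and \eqref{eq:log_lipschitz}.

  Finally, set
  \[
    \chi^N=\frac1N\sum_{k=N+1}^{2N}\kappa^k.
  \]
  The form $\dbar\kappa^k$ vanishes off the shell $\{r_k\leq\delta_\Phi<r_{k-1}\}$. On that shell $\lambda(\delta)$ is comparable to $kr_k$. Hence, for $N<k\leq 2N$, we have there
  \[
    \lambda(\delta)\dbar\chi^N=\frac{\lambda(\delta)}{N}\left(O(1/r_k)\,\bar\theta+O(k)\right)=O(1)\,\bar\theta+O(\lambda(\delta)).
  \]
  This proves $(3)$.
\end{proof}

\section{The Normal Bundle}
\label{sec:normal}

Cover $M$ by finitely many of the sets $U_j$ given by Proposition \ref{prop:extension}, and use the subscript $j$ for the objects attached to the $j$th chart. On $M\cap U_j\cap U_k$, the conormal covectors are related by $\theta_k=g_{jk}\theta_j$, where
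\begin{equation}
\label{eq:transition}
  g_{jk}=\frac{\partial w_k}{\partial w_j}-s_k\cdot\frac{\partial z_k}{\partial w_j}.
\end{equation}
The functions $g_{jk}$ are continuous, nowhere zero, and holomorphic on plaques.

For a smooth hypersurface, the square of the normal bundle of the foliation is trivialized by a real transverse direction. In the absence of tangent vectors, we use secants.
\begin{lem}
\label{lem:cocycle}
  There are continuous functions $c_{jk}$ on $M\cap U_j\cap U_k$ such that $e^{c_{jk}}=g_{jk}^2$ and $c_{ij}+c_{jk}=c_{ik}$.
\end{lem}

\begin{proof}
  In the $j$th chart, choose a continuous logarithm of $f_{t'}(z)-f_t(z)$ on each of the convex sets $B_3\times\{t<t'\}$ and $B_3\times\{t>t'\}$. Denote its value by $L_j(y,\Pi)$, where $y=\Phi_j(z,t)$ and $\Pi$ is the plaque $t'$.

  Let $y\in M\cap U_j\cap U_k$. By Lemma \ref{lem:discs}, a plaque $\Pi$ close to the plaque of $y$ determines a plaque in each of the two charts. We claim that
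  \begin{equation}
  \label{eq:secant}
    \exp\left(L_k(y,\Pi)-L_j(y,\Pi)\right)\to g_{jk}(y)
  \end{equation}
  as $\Pi$ tends to the plaque of $y$, locally uniformly in $y$. Let $\Delta_j$ and $\Delta_k$ be the differences between the graphing functions of $\Pi$ and of the plaque of $y$ in the two charts. Let $y'\in\Pi$ satisfy $z_j(y')=z_j(y)$. Write the plaque of $y$ in the $k$th chart as $w_k=f(z_k)$. The function $w_k-f(z_k)$ vanishes at $y$, and its derivative with respect to $w_j$ at $y$ is $g_{jk}(y)$. By Taylor's formula,
  \[
    \Delta_k(z_k(y'))=g_{jk}(y)\Delta_j(z_j(y))+O(|\Delta_j(z_j(y))|^2).
  \]
  In particular, $|z_k(y')-z_k(y)|\leq C|\Delta_k(z_k(y'))|$. Lemma \ref{lem:motion} $(1)$ then shows that $\Delta_k(z_k(y'))/\Delta_k(z_k(y))\to 1$, and \eqref{eq:secant} follows.

  Locally, the pairs $(y,\Pi)$ with $\Pi$ on a given side of $y$ form a connected set, on which $L_k-L_j$ is continuous. By \eqref{eq:secant}, $L_k-L_j$ has a limit from each side, and each limit is locally a continuous logarithm of $g_{jk}$. Let $c_{jk}(y)$ be the sum of the two limits. A change of chart either preserves or exchanges the two sides, so $c_{ij}+c_{jk}=c_{ik}$.
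\end{proof}

We can now construct the form $\alpha$ described in the introduction.
\begin{prop}
\label{prop:alpha}
  There exist a continuous real function $\varphi$ on $M$ and a continuous $(0,1)$-form $\alpha$ on $\CP^n$, smooth on $\Omega$, with the following properties.
  \begin{enumerate}
    \item On $M\cap U_j$ we have $\varphi=\varphi_j-\re b_j$, where the restrictions of $\varphi_j$ and $b_j$ to each plaque are smooth and satisfy $i\ddbar\varphi_j\geq\omega$ and $\dbar b_j=\alpha$.
    \item The form $F=\dbar\alpha$ is bounded on $\Omega$. There are smooth forms $\alpha^N$ on $\CP^n$ such that $\alpha^N\to\alpha$ uniformly, $|\dbar\alpha^N|\leq C$, and $\alpha^N=\alpha$ on any given compact subset of $\Omega$ for large $N$.
    \item There are smooth functions $\chi^N:\CP^n\to[0,1]$ that equal $1$ near $M$, vanish on any given compact subset of $\Omega$ for large $N$, and satisfy $|\dbar\chi^N\wedge F|\leq C$ on $\Omega$.
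  \end{enumerate}
\end{prop}

\begin{proof}
  Choose nonnegative $\rho_j\in C_c^\infty(U_j)$ with $\sum_j\rho_j\leq 1$ everywhere and $\sum_j\rho_j=1$ near $M$. On $M\cap U_k$, set
  \[
    \varphi_k=\log|\theta_k|^2,\qquad b_k=\sum_j\rho_jc_{jk}.
  \]
  Then $b_k-b_j=c_{jk}$ and $\varphi_k-\varphi_j=\re c_{jk}$, so $\varphi=\varphi_k-\re b_k$ is well defined on $M$. In affine coordinates, write $\theta_k=\sum_la_l\,d\zeta_l$. The $a_l$ are holomorphic on plaques, and up to a constant factor
  \[
    |\theta_k|^2=(1+|\zeta|^2)\Big(\sum_l|a_l|^2+\Big|\sum_la_l\zeta_l\Big|^2\Big).
  \]
  Hence $i\ddbar\varphi_k\geq\omega$ on plaques. The $c_{jk}$ are holomorphic on plaques, so $\dbar b_k=\sum_jc_{jk}\dbar\rho_j$ on plaques, and this form does not depend on $k$.

  Let $\tilde g_{jk}$ be the function on $U_j\cap U_k$ obtained by replacing $s_k$ with $\tilde s_k$ in \eqref{eq:transition}. If $c'$ is any continuous extension of $c_{jk}$, then $\tilde c_{jk}=c'+\Log(\tilde g_{jk}^2e^{-c'})$ is a continuous logarithm of $\tilde g_{jk}^2$ near $M\cap U_j\cap U_k$ that extends $c_{jk}$. By Proposition \ref{prop:extension} $(1)$, the following hold locally: $\tilde c_{jk}$ is smooth off $M$, the form $\dbar\tilde c_{jk}=2\dbar\tilde g_{jk}/\tilde g_{jk}$ is almost conormal, and
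  \begin{equation}
  \label{eq:c_modulus}
    |\tilde c_{jk}(y)-c_{jk}(x)|\leq C\lambda(|y-x|)\quad\text{for }x\in M.
  \end{equation}
  Set
  \[
    \alpha=\rho\sum_{j,k}\rho_k\,\tilde c_{jk}\,\dbar\rho_j,
  \]
  where $\rho$ is a smooth function that equals $1$ near $M$ and is supported in a sufficiently small neighborhood of $M$. Then $(1)$ holds.

  Near $M$ we have
  \begin{equation}
  \label{eq:F}
    F=\sum_{j,k}\tilde c_{jk}\,\dbar\rho_k\wedge\dbar\rho_j+\sum_{j,k}\rho_k\,\dbar\tilde c_{jk}\wedge\dbar\rho_j,
  \end{equation}
  so $F$ is bounded. To define $\alpha^N$ for large $N$, repeat the construction with $s_k^N$ in place of $\tilde s_k$, taking the logarithm that is uniformly close to $\tilde c_{jk}$. Then $(2)$ follows from Proposition \ref{prop:extension} $(2)$.

  For $(3)$, let $\chi^N=\sum_j\rho_j\chi_j^N$. By Proposition \ref{prop:extension} $(3)$, the form $\lambda(\delta)\dbar\chi^N$ is almost conormal, uniformly in $N$. The first sum in \eqref{eq:F} vanishes at points of $M$, because $c_{jk}=b_k-b_j$ and $\sum_j\dbar\rho_j=0$. It is therefore $O(\lambda(\delta))$ by \eqref{eq:c_modulus}. Each term of the second sum is the product of an almost conormal form and a bounded form. Using \eqref{eq:wedge}, we conclude that $\lambda(\delta)|\dbar\chi^N\wedge F|\leq C\lambda(\delta)$.
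\end{proof}

\section{Integrable Holomorphic Forms on Domains in $\CP^3$}
\label{sec:residues}

For an open set $D\subset\C^{m-1}\times\{|\zeta|<1\}$, let $D_0=D\cap\{\zeta=0\}$. The Ohsawa-Takegoshi theorem \cite{OhTa87} provides a constant $C_0$ with the following property. If $D$ is bounded and pseudoconvex, $\psi$ is plurisubharmonic on $D$, and $g$ is holomorphic on $D_0$, then $g$ has a holomorphic extension $G$ to $D$ with
\[
  \int_D|G|^2e^{-\psi}\leq C_0\int_{D_0}|g|^2e^{-\psi}.
\]
The following consequence is due to Berndtsson and P\u{a}un \cite{BePa10}. We include the short argument.
\begin{lem}
\label{lem:L1}
  If $D$ is bounded and pseudoconvex, then every integrable holomorphic function $g$ on $D_0$ has an integrable holomorphic extension to $D$.
\end{lem}

\begin{proof}
  Let $D'\Subset D$ be pseudoconvex, and let $A$ be the infimum of $\int_{D'}|G|$ over all holomorphic extensions $G$ of $g|_{D'_0}$ to $D'$. Since $D$ is Stein, $g$ extends to $D$, so $A<\infty$. Given an integrable extension $G$ and $\eps>0$, apply the Ohsawa-Takegoshi theorem on $D'$ with $\psi=\log(|G|+\eps)$. This gives an extension $G'$ with $\int_{D'}|G'|^2/(|G|+\eps)\leq C_0\|g\|_{L^1}$. By the Cauchy-Schwarz inequality,
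  \[
    A^2\leq\Big(\int_{D'}|G'|\Big)^2\leq C_0\|g\|_{L^1}\int_{D'}(|G|+\eps).
  \]
  Taking the infimum over $G$ and $\eps$ gives $A\leq C_0\|g\|_{L^1}$. Now exhaust $D$ by such sets $D'$ and use Montel's theorem.
\end{proof}

\begin{prop}
\label{prop:residue}
  Let $\Omega\subset\CP^3$ be a Stein open set and let $H$ be a plane. Every integrable holomorphic $2$-form $\sigma$ on $H\cap\Omega$ is the residue of an integrable meromorphic $3$-form $\tau$ on $\Omega$ that is holomorphic off $H$ and has at most a simple pole along $H$.
\end{prop}

\begin{proof}
  Choose homogeneous coordinates $Z=(Z',Z_3)\in\C^3\times\C$ with $H=\{Z_3=0\}$. The cone $\widehat\Omega\subset\C^4\setminus\{0\}$ over $\Omega$ is the complement of the zero section in a line bundle over a Stein manifold, so it is Stein. Let $E$ be the Euler vector field. We may write
  \[
    \sigma=g\,\iota_E(dZ_0\wedge dZ_1\wedge dZ_2),
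  \]
  where $g$ is holomorphic on $\widehat\Omega\cap\{Z_3=0\}$ and homogeneous of degree $-3$. In polar coordinates on $\C^3$, the integral of $|g|$ over $\{|Z'|<1\}$ is a constant multiple of $\|\sigma\|_{L^1}\int_0^1r^{-3}r^5\,dr$, which is finite.

  The set
  \[
    D=\{(Z',\zeta):(Z',\zeta^2)\in\widehat\Omega,\ |Z'|^2+|\zeta|^4<1\}
  \]
  is bounded and pseudoconvex. Let $G_1$ be an integrable extension of $g$ to $D$, given by Lemma \ref{lem:L1}. Then
  \[
    G_2(Z',\zeta)=\frac1{2\pi}\int_0^{2\pi}e^{6i\vartheta}G_1(e^{2i\vartheta}Z',e^{i\vartheta}\zeta)\,d\vartheta
  \]
  is also an integrable extension of $g$, and $G_2(e^{2i\vartheta}Z',e^{i\vartheta}\zeta)=e^{-6i\vartheta}G_2(Z',\zeta)$. Taking $\vartheta=\pi$, we see that $G_2(Z',\zeta)=G(Z',\zeta^2)$ for a holomorphic function $G$ on $\widehat\Omega\cap\{|Z|<1\}$. This function is homogeneous of degree $-3$, and the substitution $Z_3=\zeta^2$ gives
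  \[
    \int_{\widehat\Omega\cap\{|Z|<1\}}\frac{|G|}{|Z_3|}=2\int_D|G_2|<\infty.
  \]
  Hence $\tau=\pm Z_3^{-1}G\,\iota_E(dZ_0\wedge dZ_1\wedge dZ_2\wedge dZ_3)$ descends to an integrable form on $\Omega$. With the appropriate sign, its residue is $\sigma$.
\end{proof}

Note that $|g|^2$ is never integrable near the origin unless $g=0$, which is why we work in $L^1$.

\begin{cor}
\label{cor:approximation}
  Let $M\subset\CP^3$ be a continuous Levi-flat hypersurface, let $F$ be as in Proposition \ref{prop:alpha}, and let $H$ be a plane. For every $\eps>0$ there is a smooth $(0,1)$-form $v$ on $H$, with compact support in $H\cap\Omega$, such that $\|F|_H-\dbar v\|_{L^5(H\cap\Omega)}<\eps$.
\end{cor}

\begin{proof}
  Suppose that a $(2,0)$-form $\sigma\in L^{5/4}(H\cap\Omega)$ satisfies $\int\sigma\wedge\dbar v=0$ for every such $v$. By the Hahn-Banach theorem, it suffices to show that $\int_{H\cap\Omega}\sigma\wedge F=0$.

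  The form $\sigma$ is holomorphic and integrable. By Lemma \ref{lem:stein} and Proposition \ref{prop:residue}, it is the residue of an integrable form $\tau$ on $\Omega$. The form $(1-\chi^N)F$ is smooth with compact support in $\Omega$, and $\dbar F=0$. The residue formula gives
  \[
    2\pi\left|\int_{H\cap\Omega}\sigma\wedge(1-\chi^N)F\right|=\left|\int_\Omega\tau\wedge\dbar\chi^N\wedge F\right|.
  \]
  By Proposition \ref{prop:alpha} $(3)$, the forms $\dbar\chi^N\wedge F$ are uniformly bounded and tend to zero at each point of $\Omega$. Since $F$ is bounded, the conclusion follows by dominated convergence on both sides.
\end{proof}

\section{Nonexistence of Continuous Levi-flat Hypersurfaces}

The volume hypothesis enters only in this section. We first use it to cut down the dimension.
\begin{lem}
\label{lem:slices}
  Let $M\subset\CP^n$, $n\geq 3$, be a continuous Levi-flat hypersurface of volume zero. For almost every hyperplane $H$, the set $M\cap H$ is a continuous Levi-flat hypersurface of volume zero in $H$.
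\end{lem}

\begin{proof}
  For $x\in M$, let $\gamma(x)$ be the hyperplane tangent at $x$ to the plaque through $x$. This is a point of the dual projective space. In a chart, $\gamma(x)=\Gamma(x,s(x))$, where $\Gamma(y,\xi)$ is the hyperplane through $y$ with conormal $dw-\xi\cdot dz$. The map $\Gamma$ is holomorphic.

  By Proposition \ref{prop:extension} $(2)$, the distribution $\dbar\tilde s$ is bounded on all of $U$. Elliptic regularity gives $\tilde s\in W^{1,q}_{\mathrm{loc}}(U)$ for every $q<\infty$. Thus $\gamma$ is locally the restriction of a continuous $W^{1,q}$ map, with $q>2n$, between manifolds of real dimension $2n$. Such maps send null sets to null sets \cite{MaMi73}. Hence almost every $H$ lies outside $\gamma(M)$. By Fubini's theorem, almost every $H$ also meets $M$ in a null subset of $H$.

  Fix an $H$ with both properties. The compact set $M\cap H$ is nonempty by Lemma \ref{lem:stein}. Near $x\in M\cap H$, choose new coordinates $(z',w')$ in which $H=\{z'_{n-1}=0\}$ and $\partial/\partial w'$ is not tangent to the plaque at $x$. By the implicit function theorem, the nearby plaques are graphs $w'=f'_t(z')$ over a fixed ball, and they depend continuously on $t$. Setting $z'_{n-1}=0$ gives a chart for $M\cap H$.
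\end{proof}

\begin{prop}
\label{prop:dimension_three}
  There is no continuous Levi-flat hypersurface of volume zero in $\CP^3$.
\end{prop}

\begin{proof}
  Suppose that $M$ is one. Choose a plane $H$ as in Lemma \ref{lem:slices}, and use the notation of Proposition \ref{prop:alpha}. Constants below are independent of $\eps$.

  Given $\eps>0$, let $v$ be as in Corollary \ref{cor:approximation}. Since $M\cap H$ is null in $H$, Proposition \ref{prop:alpha} $(2)$ shows that $\dbar\alpha^N|_H\to F|_H$ in $L^5(H)$. Fix $N$ so large that $|\alpha^N-\alpha|<\eps$ and the smooth form $\beta=\alpha^N|_H-v$ satisfies $\|\dbar\beta\|_{L^5(H)}<2\eps$.

  There are no nonzero harmonic $(0,1)$-forms on $H\cong\CP^2$. If $\mathcal{G}$ denotes the Green operator of the $\dbar$-Laplacian on $H$, we therefore have
  \[
    \beta=\dbar u+\dbar^*\mathcal{G}\dbar\beta,\qquad u=\dbar^*\mathcal{G}\beta\in C^\infty(H).
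  \]
  The operator $\dbar^*\mathcal{G}$ maps $L^5$ boundedly to $W^{1,5}$, which embeds in $C^0$ because $H$ has real dimension four. Since $v$ vanishes on $M\cap H$, we obtain
  \begin{equation}
  \label{eq:approximate_solution}
    \big|\alpha|_H-\dbar u\big|\leq C\eps\quad\text{on }M\cap H.
  \end{equation}

  Cover $M\cap H$ by finitely many of its charts. We find $c>0$ such that each $x\in M\cap H$ is the center of a disc $\psi_x:\{|\zeta|\leq 1\}\to M\cap H$, holomorphic up to the boundary, which lies in a single $U_j$ and satisfies $c\leq|\psi_x'|\leq C$. By Lemma \ref{lem:discs}, this disc lies in a plaque of $M$.

  Let $x$ be a point where the continuous function $\varphi+\re u$ attains its maximum on $M\cap H$. For a function $h$ on the image of $\psi_x$, write
  \[
    \mathcal{M}(h)=\frac1{2\pi}\int_0^{2\pi}h(\psi_x(e^{i\vartheta}))\,d\vartheta-h(x).
  \]
  Proposition \ref{prop:alpha} $(1)$ gives $\mathcal{M}(\varphi_j)\geq c'$, where $c'>0$ depends only on $c$. It also gives $\dbar(b_j-u)=\alpha-\dbar u$ on the disc. By \eqref{eq:approximate_solution} and the Cauchy-Pompeiu formula, $|\mathcal{M}(b_j-u)|\leq C\eps$. Therefore
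  \[
    0\geq\mathcal{M}(\varphi+\re u)=\mathcal{M}(\varphi_j)-\re\mathcal{M}(b_j-u)\geq c'-C\eps.
  \]
  This is false for small $\eps$.
\end{proof}

\begin{cor}
\label{cor:volume_zero}
  For $n\geq 3$, there is no continuous Levi-flat hypersurface of volume zero in $\CP^n$.
\end{cor}

\begin{proof}
  Apply Lemma \ref{lem:slices} $n-3$ times, and then apply Proposition \ref{prop:dimension_three}.
\end{proof}

To treat graphs, we use a theorem proved by Shcherbina \cite{Shc93} for $n=2$ and by Chirka \cite{Chi01} in general. Let $D\subset\C^{n-1}\times\mathbb{R}$ be a convex domain, let $g$ be a continuous real function on $D$, and let $S=\{\im w=g(z,\re w)\}$. If both components of $(D\times\mathbb{R})\setminus S$ are pseudoconvex, then $S$ is foliated by disjoint graphs $w=f(z)$ of holomorphic functions, each of which is closed in $S$.

\begin{cor}
\label{cor:graphs}
  Let $n\geq 3$, and let $M\subset\CP^n$ be a nonempty compact set that is locally of the form $\{\im w=g(z,\re w)\}$ in holomorphic coordinates, with $g$ continuous. Then $\CP^n\setminus M$ is not locally pseudoconvex.
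\end{cor}

\begin{proof}
  Suppose that it is. By Fubini's theorem $M$ has volume zero, so it suffices to check Definition \ref{defn:levi_flat}. Center the coordinates at a point of $M$, and apply the theorem of Shcherbina and Chirka on $D=B\times(-2a,2a)$, with $B$ and $a$ small.

  Let $w=f_\pm(z)$ be the leaves through the points of $S$ with $z=0$ and $\re w=\pm a$. Both are defined on a ball $B'\Subset B$ centered at $0$. Two points of $S$ with the same $z$ and $\re w$ coincide, so $\re f_-<\re f_+$ on $B'$. Let $S'$ be the part of $S$ where $z\in B'$ and $\re f_-(z)<\re w<\re f_+(z)$.

  A leaf that meets $S'$ intersects it in a bounded graph that is closed in $B'\times\C$. This graph therefore lies over all of $B'$. Label these graphs by $t=\re f_t(0)\in(-a,a)$. For $t<t'$, the harmonic function $\re(f_{t'}-f_t)$ is positive. Harnack's inequality shows that $\re f_t(z)$ is continuous in $(z,t)$, and then so is $\im f_t(z)=g(z,\re f_t(z))$. Thus $(z,t)\mapsto(z,f_t(z))$ is a continuous bijection from $B'\times(-a,a)$ onto $S'$, and it is a homeomorphism by invariance of domain. Hence $M$ is a continuous Levi-flat hypersurface, contradicting Corollary \ref{cor:volume_zero}.
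\end{proof}

\end{document}
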